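\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quasiregular maps and the Bellman equation in 2D]
{Quasiregular maps and a short proof of optimal regularity
for the Bellman equation in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caffarelli, De Silva and Savin on
the $C^{2,1}$ regularity and the free boundary of solutions to the
two-operator Bellman equation in 2D. It rests on a pointwise identity,
which shows that a certain field built from the third derivatives of a
solution is quasiregular.
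\end{abstract}

\maketitle

\section{Introduction}

The simplest equation of stochastic optimal control is the Bellman equation
with two operators,
\begin{equation}\label{BE}
\min\{L_1v,L_2v\}=0,\qquad L_iv:=\tr(A_iD^2v),
\end{equation}
where $A_1,A_2$ are constant symmetric matrices and
$0<\lambda I\le A_i\le\Lambda I$. Its solutions are locally of class
$C^{2,\alpha}$, by the work of Brezis and Evans \cite{BE} or by the
Evans--Krylov theorem \cite{E,K}. Higher regularity can fail only on the
free boundary
$$\Gamma:=\{x\in B_1:\ L_1v(x)=L_2v(x)\}.$$

In 2D the behavior of $v$ on $\Gamma$ was determined by Caffarelli,
De Silva and Savin. The purpose of this note is to give a direct proof of
their main theorem and of the estimate that accompanies it
\cite[Theorems 1.1 and 1.2]{CDS}. Constants which depend only on
$\lambda,\Lambda$ are called universal.

\begin{thm}\label{T1}
Let $v$ solve \eqref{BE} in $B_1\subset\R^2$, with $A_1,A_2$ not
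proportional, and let $0\in\Gamma$. Then we are in one of two cases.

1) Near $0$ the set $\Gamma$ is a smooth (in fact analytic) curve, $v$ is
$C^{2,1}$, and
$$v(x)=Q(x)+\gamma\left((x\cdot\nu)^+\right)^3+O(|x|^{3+\alpha}),$$
where $Q$ is a polynomial of degree at most $3$ and $\nu$ is a unit normal
to $\Gamma$ at $0$.

2) For some polynomial $P$ of degree at most $2$,
$$v(x)=P(x)+O(|x|^{3+\alpha}).$$

The exponent $\alpha>0$ is universal. A universal multiple of
$\|v\|_{L^\infty(B_1)}$ bounds $\gamma$, the coefficients of $P$ and $Q$,
and the constants in the error terms.
\end{thm}

\begin{thm}\label{T2}
If $v$ solves \eqref{BE} in $B_1\subset\R^2$, then
$$\|v\|_{C^{2,1}(B_{1/2})}\le C(\lambda,\Lambda)\,\|v\|_{L^\infty(B_1)}.$$
\end{thm}

The assumption that $A_1,A_2$ are not proportional is implicit in
\cite{CDS}. Without it the equation is linear and $\Gamma=B_1$, so a
nonzero homogeneous cubic solution fits neither case.

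Our strategy is to find a quantity which is comparable to $D^3v$ but does
not jump across $\Gamma$. In suitable coordinates, $u=v_{22}$ solves
\begin{equation}\label{QL}
\dv\big(A(u)\nabla u\big)=0,
\end{equation}
where $A(s)=A_1$ for $s>0$ and $A(s)=A_2$ for $s<0$. Across a smooth piece
of $\Gamma$ both the direction $\nu$ of $\nabla u$ and the flux
$A(u)\nabla u\cdot\nu$ are continuous. This suggests looking at their
product,
\begin{equation}\label{Phi}
\Phi:=\frac{A(u)\nabla u\cdot\nabla u}{|\nabla u|^2}\,\nabla u,
\qquad\quad \Phi:=0\ \text{ where }\nabla u=0 .
\end{equation}
We show that, up to a reflection, $\Phi$ is a quasiregular map whose
distortion does not involve the derivative of $A$. This gives the following
estimate.

\begin{thm}\label{T3}
Let $A(s)$ be a symmetric matrix, of class $C^1$ in $s\in\R$, with
$\lambda I\le A\le\Lambda I$. If $u\in C^2(B_1)$ solves \eqref{QL} in
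$B_1\subset\R^2$, then
$$\|\Phi\|_{C^{0,\alpha}(B_{1/2})}\le C\,\|u\|_{L^\infty(B_1)},$$
with $\alpha>0$ and $C$ universal.
\end{thm}

We apply Theorem \ref{T3} to smooth approximations of \eqref{BE}. The bound
on $|\Phi|$ gives Theorem \ref{T2}, and the H\"older bound integrates to the
expansions in Theorem \ref{T1}. The two cases correspond to $\Phi(0)\ne0$
and $\Phi(0)=0$.

The proof in \cite{CDS} treats $u$ as a viscosity solution of a two-phase
free boundary problem. Topological arguments give a Lipschitz bound and a
classification of blow-ups, and these are combined with the flatness theory
of \cite{DFS1,DFS2} in an iteration based on compactness. None of these
steps is needed here. That method also yields results for more general
two-phase problems \cite[Theorems 1.3--1.5]{CDS}, which we neither use nor
reprove. The planar two-operator setting is special: Fern\'andez-Real
\cite{FR} recently found solutions which are not $C^{2,1}$ for three
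operators in $\R^2$, and for two operators in $\R^4$.

Several ingredients come from earlier work. The normal form of the equation,
the unknown $v_{22}$ and the smoothing of the operator are taken from
\cite[Section 4]{CDS}, and $\Phi(x)$ can be viewed as the slope of the
tangent two-plane solution considered in that paper. The link between
\eqref{BE} and \eqref{QL} appears in the work of Andersson and Mikayelyan
\cite{AM}. Estimating a gradient in the plane through its distortion is the
classical method of Morrey \cite{M} and Nirenberg \cite{N}, and Bojarski and
Iwaniec \cite{BI} applied it to a nonlinear function of the gradient for the
$p$-Laplacian. The hodograph transform followed by a reflection is a
standard route to analyticity of free boundaries, see \cite{KNS}; for
quasiconformal methods in other planar free boundary problems see
\cite{DSV}. The new ingredient, to our knowledge, is Lemma \ref{key}.

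Section 2 contains the proof of Theorem \ref{T3}. In Section 3 we apply it
to the Bellman equation and obtain Theorem \ref{T2}. Theorem \ref{T1} is
proved in Section 4.

\section{The gradient estimate}

In this section we prove Theorem \ref{T3}. We write
$\Phi=(\Phi^1,\Phi^2)$, and $|M|$ is the Frobenius norm of a matrix $M$.
We begin with the main computation.

\begin{lem}[Bounded distortion]\label{key}
Let $A,u$ be as in Theorem $\ref{T3}$. Then $\Phi$ is locally Lipschitz and,
with $K=6\Lambda^2/\lambda^2$,
\begin{equation}\label{QR}
|D\Phi|^2\le-K\det D\Phi\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
The maps $p\mapsto p_ip_j\,p/|p|^2$ are homogeneous of degree one and smooth
away from $0$, hence Lipschitz. Thus $\Phi$ is locally Lipschitz, and
$D\Phi=0$ a.e.\ on $\{\Phi=0\}$. It remains to check \eqref{QR} at a point
$x_0$ where $\nabla u\ne0$.

A rotation $R$ of the coordinates replaces $A$ by $R^TAR$ and $D\Phi$ by
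$R^TD\Phi\,R$. We may therefore assume that $u_2(x_0)=0$ and
$u_1(x_0)\neq0$. Let $a_{ij}$ be the entries of $A(u(x))$. Near $x_0$,
$$\Phi=\big(a_{11}u_1+2a_{12}u_2,\ a_{11}u_2\big)+O(u_2^2),$$
and the error is $O(|x-x_0|^2)$, so it does not affect $D\Phi(x_0)$. At
$x_0$ we have $\p_2a_{ij}=A_{ij}'(u)\,u_2=0$, and equation \eqref{QL} reads
$$(a_{11}u_1)_1+2a_{12}u_{12}+a_{22}u_{22}=0 .$$
The first two terms add up to $\p_1\Phi^1(x_0)$. Hence, at $x_0$,
$$D\Phi=\begin{pmatrix}
-a_{22}u_{22}&\ a_{11}u_{12}+2a_{12}u_{22}\\
a_{11}u_{12}&a_{11}u_{22}
\end{pmatrix}.$$
It follows that $|D\Phi|^2\le6\Lambda^2|\nabla u_2|^2$, while
\[
-\det D\Phi=a_{11}\left(a_{11}u_{12}^2+2a_{12}u_{12}u_{22}
+a_{22}u_{22}^2\right)\ge\lambda^2|\nabla u_2|^2.\qedhere
\]
\end{proof}

The next lemma is Morrey's estimate for quasiregular maps (see \cite{M} or
\cite[Section 12.1]{GT}). We recall its proof.

\begin{lem}[H\"older continuity]\label{morrey}
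If a Lipschitz map $\Phi:B_{3/4}\to\R^2$ satisfies \eqref{QR} for some
$K\ge2$, then
$$\|\Phi\|_{C^{0,1/K}(B_{1/2})}\le C(K)\,\|\Phi\|_{L^2(B_{3/4})}.$$
\end{lem}

\begin{proof}
Assume $\|\Phi\|_{L^2(B_{3/4})}=1$. We use that
$\det D\Phi=\p_1(\Phi^1\p_2\Phi^2)-\p_2(\Phi^1\p_1\Phi^2)$ in the sense of
distributions. For a cutoff function $\eta\geq0$ this gives
$$\int\eta^2|D\Phi|^2\le-K\int\eta^2\det D\Phi
\le2K\int\eta|D\Phi|\,|\nabla\eta||\Phi| ,$$
and therefore $\int_{B_{5/8}}|D\Phi|^2\le C$.

Fix $x_0\in B_{1/2}$ and let $E(r):=\int_{B_r(x_0)}|D\Phi|^2$ for
$r\le1/8$. Denote by $c$ the average of $\Phi^1$ on $\p B_r(x_0)$ and by
$\p_s$ the arclength derivative. By Stokes' theorem and Wirtinger's
inequality, for a.e.\ $r$,
$$E(r)\le K\left|\int_{\p B_r(x_0)}(\Phi^1-c)\,\p_s\Phi^2\right|
\le Kr\,\|\p_s\Phi^1\|_{L^2}\|\p_s\Phi^2\|_{L^2}\le\frac{Kr}2E'(r),$$
where the norms are taken on the circle. So $r^{-2/K}E(r)$ is nondecreasing,
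and $E(r)\le Cr^{2/K}$. By the Dirichlet growth theorem
\cite[Theorem 7.19]{GT}, this decay bounds the $C^{0,1/K}$ seminorm of
$\Phi$ in $B_{1/2}$. The seminorm and the $L^2$ norm together bound
$\sup_{B_{1/2}}|\Phi|$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}$]
Testing \eqref{QL} with $\eta^2u$ we get
$\|\nabla u\|_{L^2(B_{3/4})}\le C\|u\|_{L^\infty(B_1)}$. Since
$|\Phi|\le\Lambda|\nabla u|$, the two lemmas give the conclusion with
$\alpha=1/K$.
\end{proof}

\section{Reduction to a quasilinear equation}

In this section we apply Theorem \ref{T3} to \eqref{BE} and prove Theorem
\ref{T2}.

First we normalize the equation. Choose a matrix $T$ such that
$$A_1=TT^T,\qquad A_2=T\diag(\mu_1,\mu_2)\,T^T,\qquad
\lambda/\Lambda\le\mu_1\le\mu_2\le\Lambda/\lambda .$$
Given $x_0\in B_{1/2}$, we replace $v$ by $v(x_0+cTx)$ with
$c=1/(4\sqrt\Lambda)$, and divide by the original norm
$\|v\|_{L^\infty(B_1)}$. Multiplying each $L_i$ by a positive constant
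changes neither \eqref{BE} nor $\Gamma=\{L_1v=L_2v=0\}$. So we may assume
that $v\in C^2(\overline B_1)$, $|v|\le1$, and
\begin{equation}\label{NF}
v_{11}+h(v_{22})=0,\qquad h(s):=\min\{s,ms\}=s^+-ms^-,
\end{equation}
with $m=\mu_2/\mu_1\in[1,\Lambda^2/\lambda^2]$. If $A_1,A_2$ are not
proportional, then $m>1$ and $\Gamma=\{v_{22}=0\}$.

\begin{prop}\label{P}
Let $v$ be as above. Then $\|v\|_{C^{2,1}(B_{1/4})}\le C$. Moreover, there
are a number $b\in[0,C]$ and a unit vector $\nu$ such that the derivative of
$v$ in the direction $\tau:=(-\nu_2,\nu_1)$ satisfies
\begin{equation}\label{tan}
\big|D^2(v_\tau-b\,x_1x_2)\big|\le C|x|^\alpha
\qquad\text{a.e. in }B_{1/4}.
\end{equation}
The constants $\alpha>0$ and $C$ are universal.
\end{prop}

\begin{proof}
{\bf Step 1.} We approximate $v$ by smooth solutions, using the following
form of the Evans--Krylov theorem (see \cite[Chapters 6 and 9]{CC}). If $F$
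is smooth, concave and uniformly elliptic with $F(0)=0$, and
$g\in C(\p B_1)$, then the problem
$$F(D^2w)=0\ \text{ in }B_1,\qquad w=g\ \text{ on }\p B_1$$
has a solution $w\in C^\infty(B_1)\cap C(\overline B_1)$, and
$\|w\|_{C^2(B_{1/2})}\le C\|g\|_{L^\infty}$ with $C$ depending only on the
ellipticity constants.

Mollifying $h$ and adding a constant, we find smooth concave functions
$h_\eps$ with
$$h_\eps(0)=0,\qquad1\le h_\eps'\le m,\qquad|h_\eps-h|\le\eps .$$
Let $w=w^\eps$ be the solution of
\begin{equation}\label{app}
w_{11}+h_\eps(w_{22})=0\ \text{ in }B_1,\qquad w=v\ \text{ on }\p B_1 .
\end{equation}
The functions $v+\eps(1-|x|^2)$ and $v-\eps(1-|x|^2)$ are a supersolution
and a subsolution of \eqref{app}. Hence $|w-v|\le\eps$.

\medskip

{\bf Step 2.} We prove the estimates for $w$. Let $u:=w_{22}$ and
$a:=h_\eps'(u)$. Differentiating \eqref{app}, we express all the third
derivatives of $w$ in terms of $\nabla u$:
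\begin{equation}\label{third}
\nabla w_{11}=-a\nabla u,\qquad\nabla w_{22}=\nabla u,\qquad
\nabla w_{12}=(-au_2,\,u_1).
\end{equation}
The last field is a gradient, so $u_{11}+(au_2)_2=0$. This is \eqref{QL}
with $A(s)=\diag(1,h_\eps'(s))$. Since $|u|\le C$ in $B_{1/2}$, a rescaling
of Theorem \ref{T3} gives
$$\|\Phi\|_{C^{0,\alpha}(B_{1/4})}\le C,$$
with $\alpha$, $C$ universal and in particular independent of $\eps$. As
$|\nabla u|\le|\Phi|$, we see from \eqref{third} that $|D^3w|\le C$ in
$B_{1/4}$.

Write $\Phi(x)=b(x)\nu(x)$, where $b=|\Phi|$ and $\nu$ is a unit vector,
chosen arbitrarily where $b=0$. Let $\tau=(-\nu_2,\nu_1)$. By \eqref{Phi},
$$\nabla u=|\nabla u|\,\nu,\qquad b=(\nu_1^2+a\nu_2^2)|\nabla u|.$$
Thus the scalar products of the three vectors in \eqref{third} with
$\tau(x)$ are $0$, $0$ and $b(x)$. In other words,
$$\sum_{k}\tau_k(x)\,D^2w_k(x)=b(x)\,S,\qquad
S:=D^2(x_1x_2)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
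We now freeze $\tau$ and $b$ at the origin. By the triangle inequality,
$$|b(x)-b(0)|\le|\Phi(x)-\Phi(0)|,\qquad
b(x)\,|\tau(x)-\tau(0)|\le2|\Phi(x)-\Phi(0)|.$$
Since $|D^3w(x)|\le Cb(x)$, we conclude that
\begin{equation}\label{frozen}
|D^2w_{\tau(0)}(x)-b(0)S|\le C|\Phi(x)-\Phi(0)|\le C|x|^\alpha
\qquad\text{in }B_{1/4}.
\end{equation}

\medskip

{\bf Step 3.} We let $\eps\to0$ along a sequence for which $b(0)$ and
$\nu(0)$ converge, and call the limits $b$ and $\nu$. The functions $w^\eps$
converge uniformly to $v$ and are bounded in $C^3(B_{1/4})$. Hence
$\|v\|_{C^{2,1}(B_{1/4})}\le C$, and $D^3w^\eps\to D^3v$ weakly-$*$ in
$L^\infty(B_{1/4})$. The bound \eqref{frozen} is preserved under this
convergence, and it becomes \eqref{tan}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
In the original variables, Proposition \ref{P} bounds $v$ and its
derivatives up to order three by $C\|v\|_{L^\infty(B_1)}$, a.e.\ in a ball
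of universal radius around $x_0$. The point $x_0\in B_{1/2}$ was arbitrary.
\end{proof}

\section{The free boundary}

In this section we deduce Theorem \ref{T1} from \eqref{tan}. We keep the
normalization \eqref{NF}, with $x_0=0$ and $m>1$. Let $b,\nu,\tau$ be given
by Proposition \ref{P}, and from now on let $u:=v_{22}$.

Let $P$ be the second order Taylor polynomial of $v$ at $0$. Its
coefficients are universally bounded. Since $0\in\Gamma$ we have
$P_{11}=P_{22}=0$, so subtracting $P$ from $v$ does not affect \eqref{NF},
\eqref{tan} or $\Gamma$. In the proofs of the next two lemmas we therefore
assume $P=0$.

\begin{lem}[Expansion]\label{exp}
Let $\kappa:=\nu_1^2+m\nu_2^2$. There is a homogeneous cubic polynomial $q$
such that, in $B_{1/4}$,
$$v=P+b\left[q+\frac{m-1}{6\kappa}\left((x\cdot\nu)^+\right)^3\right]
+O(|x|^{3+\alpha}).$$
The coefficients of $q$ and the constant in the error term are universally
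bounded.
\end{lem}

\begin{proof}
The $C^{1,1}$ function $v_\tau-bx_1x_2$ vanishes at $0$ together with its
gradient. By \eqref{tan},
\begin{equation}\label{int}
\nabla v_\tau=b\,(x_2,x_1)+O(|x|^{1+\alpha}),\qquad
v_\tau=b\,x_1x_2+O(|x|^{2+\alpha}).
\end{equation}
Take the scalar product of the first identity with $(\nu_2,\nu_1)$. On the
left we get $\nu_1^2v_{22}-\nu_2^2v_{11}=\nu_1^2u+\nu_2^2h(u)$, so
\begin{equation}\label{2p}
u^+-\kappa u^-=b\,x\cdot\nu+O(|x|^{1+\alpha}).
\end{equation}
Taking negative parts in \eqref{2p} and using \eqref{NF}, we find
$$\Delta v=u-h(u)=(m-1)u^-
=b\,\frac{m-1}\kappa\,(x\cdot\nu)^-+O(|x|^{1+\alpha}).$$
Now $v_{\nu\nu}=\Delta v-v_{\tau\tau}$, and $v_{\tau\tau}$ is known from
\eqref{int}. On the line $x=t\nu$ this gives
$$v_{\nu\nu}(t\nu)=b\left[\frac{m-1}\kappa\,(t^+-t)
-(\nu_1^2-\nu_2^2)\,t\right]+O(|t|^{1+\alpha}).$$
Integrating twice in $t$ we obtain the desired expansion on this line. At a
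general point $x=t\nu+s\tau$ we write
$$v(x)=v(t\nu)+\int_0^sv_\tau(t\nu+\sigma\tau)\,d\sigma .$$
By \eqref{int} the integral is $b$ times a homogeneous cubic in $(s,t)$ with
bounded coefficients, up to an error $O(|x|^{3+\alpha})$.
\end{proof}

\begin{lem}[Analyticity]\label{an}
If $b>0$, then near $0$ the set $\Gamma$ is an analytic curve, with normal
$\nu$ at $0$.
\end{lem}

\begin{proof}
Consider the Lipschitz map
$$f:=-v_{12}+i\,(u^+-\sqrt m\,u^-),\qquad f(0)=0 .$$
By \eqref{tan}, in a small ball $B_r$ the map $\nabla v_\tau(x)-bSx$ has
Lipschitz constant at most $b/2$. The matrix $S$ is orthogonal, and by
\eqref{NF} the Hessian $D^2v$ is a Lipschitz function of $f$. Hence
$$\frac b2\,|x-y|\le|\nabla v_\tau(x)-\nabla v_\tau(y)|\le C|f(x)-f(y)|
\qquad\text{for }x,y\in B_r .$$
By invariance of domain, $f|_{B_r}$ has a bi-Lipschitz inverse $X=(X^1,X^2)$
on a disc $D\subset\mathbb C$ centered at $0$. In the neighborhood $X(D)$ of
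the origin, $\Gamma$ coincides with $X(D\cap\R)$.

In each of the sets $\{u>0\}$ and $\{u<0\}$ the function $v$ solves a linear
equation with constant coefficients. It is therefore smooth there, and
\begin{align*}
(\p_1+i\p_2)f&=-(v_{11}+v_{22})_2=0&&\text{in }\{u>0\},\\
(\p_1+i\sqrt m\,\p_2)f&=-(v_{11}+mv_{22})_2=0&&\text{in }\{u<0\}.
\end{align*}
So $f$ is a holomorphic function of $x_1+ix_2$ in the first set, and of
$\sqrt m\,x_1+ix_2$ in the second. An injective holomorphic function has a
holomorphic inverse. It follows that
$$G(\zeta):=X^1(\zeta)+iX^2(\zeta),\qquad
H(\zeta):=\sqrt m\,X^1(\bar\zeta)-iX^2(\bar\zeta)$$
are both holomorphic in the upper half of $D$, and continuous up to
$D\cap\R$. On this segment,
$$X^1=\frac{G+H}{1+\sqrt m},\qquad X^2=\frac{\sqrt m\,G-H}{i(1+\sqrt m)}.$$
The right-hand sides are thus holomorphic functions with real boundary
values on $D\cap\R$, and they extend to $D$ by Schwarz reflection. Hence $X$
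is real analytic on $D\cap\R$. Its derivative does not vanish, because $X$
is bi-Lipschitz.

Finally, \eqref{2p} gives $b\,x\cdot\nu=O(|x|^{1+\alpha})$ on $\Gamma$, so
$\nu$ is normal to $\Gamma$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
If $b=0$, then Lemma \ref{exp} gives case 2). If $b>0$, then Proposition
\ref{P} and Lemmas \ref{exp} and \ref{an} give case 1), with $Q=P+bq$ and
$\gamma=(m-1)b/(6\kappa)$. All the bounds are universal, since
$0\le b\le C$ and $\kappa\ge1$.

When we return to the original variables, $x\cdot\nu$ becomes a bounded
positive multiple of $x\cdot\nu'$, where $\nu'$ is a unit normal to the
original free boundary. So the expansions keep their form, and their
constants are multiplied by at most $C\|v\|_{L^\infty(B_1)}$. They hold in a
ball of universal radius, and hence in all of $B_1$ after enlarging $C$.
\end{proof}

\begin{thebibliography}{9999}

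\bibitem[AM]{AM} Andersson J., Mikayelyan H., {\it The zero level set for a
certain weak solution, with applications to the Bellman equations,} Trans.
Amer. Math. Soc. 365 (2013), 2297--2316.

\bibitem[BI]{BI} Bojarski B., Iwaniec T., {\it $p$-harmonic equation and
quasiregular mappings,} Banach Center Publ. 19 (1987), 25--38.

\bibitem[BE]{BE} Brezis H., Evans L.C., {\it A variational inequality
approach to the Bellman-Dirichlet equation for two elliptic operators,}
Arch. Rational Mech. Anal. 71 (1979), 1--13.

\bibitem[CC]{CC} Caffarelli L., Cabr\'e X., {\it Fully nonlinear elliptic
equations,} Colloquium Publications 43, American Mathematical Society,
Providence, RI, 1995.

\bibitem[CDS]{CDS} Caffarelli L., De Silva D., Savin O., {\it Two-phase
anisotropic free boundary problems and applications to the Bellman equation
in 2D,} Arch. Ration. Mech. Anal. 228 (2018), 477--493; arXiv:1604.04499.

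\bibitem[DSV]{DSV} De Philippis G., Spolaor L., Velichkov B.,
{\it (Quasi-)conformal methods in two-dimensional free boundary problems,}
J. Eur. Math. Soc. 27 (2025), 3369--3406.

\bibitem[DFS1]{DFS1} De Silva D., Ferrari F., Salsa S., {\it Two-phase
problems with distributed sources: regularity of the free boundary,} Anal.
PDE 7 (2014), 267--310.

\bibitem[DFS2]{DFS2} De Silva D., Ferrari F., Salsa S., {\it Free boundary
regularity for fully nonlinear non-homogeneous two-phase problems,} J. Math.
Pures Appl. 103 (2015), 658--694.

\bibitem[E]{E} Evans L.C., {\it Classical solutions of fully nonlinear,
convex, second-order elliptic equations,} Comm. Pure Appl. Math. 35 (1982),
333--363.

\bibitem[FR]{FR} Fern\'andez-Real X., {\it Bellman equations with
sub-Lipschitz Hessians,} arXiv:2607.11618.

\bibitem[GT]{GT} Gilbarg D., Trudinger N.S., {\it Elliptic partial
differential equations of second order,} Classics in Mathematics, Springer,
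Berlin, 2001.

\bibitem[KNS]{KNS} Kinderlehrer D., Nirenberg L., Spruck J., {\it Regularity
in elliptic free boundary problems I,} J. Analyse Math. 34 (1978), 86--119.

\bibitem[K]{K} Krylov N.V., {\it Boundedly inhomogeneous elliptic and
parabolic equations,} Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 487--523.

\bibitem[M]{M} Morrey C.B., {\it On the solutions of quasi-linear elliptic
partial differential equations,} Trans. Amer. Math. Soc. 43 (1938),
126--166.

\bibitem[N]{N} Nirenberg L., {\it On nonlinear elliptic partial differential
equations and H\"older continuity,} Comm. Pure Appl. Math. 6 (1953),
103--156.

\end{thebibliography}
\end{document}
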